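\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assume}{Assumption}
\newtheorem{algo}{Algorithm}

\newcommand{\nor}[1]{\left\| #1 \right\|}
\newcommand{\nobs}{n_{\mathrm{obs}}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Jt}{\widetilde J}
\newcommand{\qt}{\widetilde q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}

\title{A data scalable solver of nearly linear cost for\\
elliptic inverse problems with many experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standard solvers for inverse problems governed by partial differential
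equations (PDEs) need more PDE solves as experiments are added, and as
the data inform more parameter modes. We prove that for elliptic
problems in two and three dimensions both kinds of growth can be
avoided, up to logarithmic factors. An orthogonal transformation of the
data makes the parameter-to-observable map sparse up to an arbitrarily
small error, and polylogarithmically many PDE solves suffice to compute
the sparse map. This yields a factorized preconditioner for the reduced
Hessian with condition number $1+O(\varepsilon)$. If the sources and
receivers lie on the boundary, the total work is nearly linear in the
number of mesh nodes, however many sensors there are. If they lie in
arbitrary positions and are comparable in number, the work is nearly
linear in the size of the input. The regularization parameter and the
accuracy enter only through their logarithms. The PDE coefficients need
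not be continuous, the regularization may be a differential operator,
and the map from the parameter to the PDE residual need not be
invertible. In particular, a Gauss--Newton iteration for three
dimensional electrical impedance tomography with complete data can be
performed in nearly linear time.
\end{abstract}

\section{Introduction}

We study linear and linearized inverse problems in which a parameter
field is inferred from many experiments. Let $A$ be a discretized
elliptic operator, let the $n_s$ columns $S_j$ of $S$ be sources, and let
the $n_r$ rows of $B$ be receivers. Experiment $j$ produces the state
$u_j=A^{-1}S_j$. Every receiver records every experiment, which gives
$\nobs=n_rn_s$ observations. A perturbation $q$ of the parameter changes
the operator, to first order, by $A'(q)=\sum_e q_eA_e$. Write
$T_jq:=A'(q)u_j$. Given data $y=[y_1\ \cdots\ y_{n_s}]$, the problem is
\begin{equation}\label{eq:full}
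\begin{aligned}
\min_{q,\dot u_1,\dots,\dot u_{n_s}}&\quad
 \frac12\sum_{j}\nor{B\dot u_j-y_j}^2+\frac{\alpha}{2}\nor{Rq}^2\\
\text{subject to}&\quad T_jq+A\dot u_j=0,\qquad j=1,\dots,n_s,
\end{aligned}
\end{equation}
with regularization operator $R$ and regularization parameter
$0<\alpha\le1$. Each Gauss--Newton iteration in impedance, resistivity,
or diffuse optical tomography has this form. We also allow a single
experiment with an arbitrary local operator $T_1=T$. This is the form
of problem considered by Alger, Villa, Bui-Thanh, and Ghattas
\cite{AVBG}.

Eliminating the states gives the parameter-to-observable map $J$, the
reduced Hessian $H$, and the solution $q_\alpha$:
\begin{equation}\label{eq:reduced}
Jq:=-BA^{-1}A'(q)A^{-1}S,\qquad H:=J^*J+\alpha R^*R,\qquad
q_\alpha:=H^{-1}J^*y .
\end{equation}
The matrix $H$ is dense. The usual way of multiplying a vector by it
takes $2n_s$ PDE solves, and when the data are highly informative many
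such products are needed.

We take the regularization in the form $R^*R=D^*M^{-1}D$, where $D$ and
$M$ are sparse and $M$ is symmetric positive definite. This includes
$L^2$, Laplacian, and bi-Laplacian regularization. The preconditioner
we propose is
\begin{equation}\label{eq:P}
P:=D^*\left(WW^*+\alpha M^{-1}\right)D ,
\end{equation}
where $W$ is a sparse matrix, computed from few PDE solves, for which
$D^*WW^*D\approx J^*J$. The rank of $W$ may be large. What makes $P$
cheap to invert is that the columns of $W$ are localized in space, with
only a few at each position and scale.

\subsection{Overview of results}

Let $N$ measure the size of the mesh, let $d\in\{2,3\}$ be the space
dimension, and suppose that the sensors (sources and receivers) occupy
$p$ mesh cells on a set of dimension $\kappa\in\{1,\dots,d\}$. Any
placement is allowed when $\kappa=d$. For the finite element problems of
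Sections \ref{sec:elliptic} and \ref{sec:eit}, the symbol $\Ot$ hides a
fixed power of $\Lambda\asymp\log(N/(\alpha\varepsilon\delta))$, where
$\varepsilon$ is the accuracy and $\delta$ is the failure probability.

In Theorem \ref{thm:main} we prove that
\[
(1-\varepsilon)^2H\preceq P\preceq(1+\varepsilon)^2H ,
\]
and that $P$ can be built and factorized using $O(\Lambda^{d+2})$ forward
and adjoint solves, $\Ot(1)$ solves with $D$ and $D^*$, and
\begin{equation}\label{eq:work}
\Ot\bigl(N+p^{(\kappa+1)/2}\bigr)
\end{equation}
further operations. The reconstruction $q_\alpha$ is then obtained, to
accuracy $\varepsilon$, at an additional cost of $\Ot(\nobs)$. Two
cases of \eqref{eq:work} are of particular interest.
\begin{itemize}
\item If the sensors lie on the boundary, or on finitely many Lipschitz
hypersurfaces, then \eqref{eq:work} is $\Ot(N)$.
\item If $n_s$ and $n_r$ are comparable, then \eqref{eq:work} is
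$\Ot(N+\nobs)$ for \emph{every} placement of the sensors.
\end{itemize}
Given a fast forward solver, the inverse problem is therefore solved in
both cases in time proportional to the size of its input, up to
logarithms.

In Section \ref{sec:elliptic} we verify the analytic hypothesis of the
theorem for stable finite element discretizations of elliptic systems
with bounded measurable coefficients. In Section \ref{sec:eit} we give
an unconditional bound, with the cost of the PDE solves included, for
conductivity inversion. With an electrode at every boundary node in
three dimensions there are about $N^{4/3}$ observations, and a single
conventional Hessian-vector product costs at least of order $N^{5/3}$
operations. Our factorization of the whole Hessian costs $\Ot(N)$.

\subsection{Desirable properties of solvers for inverse problems}

Alger et al.\ \cite{AVBG} listed five properties that a preconditioner
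should have, and observed that no method had them all. They also singled
out non-invertible $T$ as the main case left open by their approach. For
elliptic problems, and up to logarithmic factors, preconditioner
\eqref{eq:P} compares with their list as follows.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Problem generality.} Source and coefficient inversion are
covered, for scalar equations and for systems. The operators $T_j$ need
only be local.
\item \textbf{Efficient solvers for subproblems.} The subproblems are
the forward, adjoint, and regularization equations, and one sparse
system whose cost is included in \eqref{eq:work}.
\item \textbf{Mesh scalability.} The condition number is
$1+O(\varepsilon)$ on every mesh.
\item \textbf{Regularization robustness.} The cost depends on $\alpha$
only through $\log(1/\alpha)$. No relation between $R$ and $J$ is
assumed.
\item \textbf{Data scalability.} The bound on the number of PDE solves
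involves neither the number of sensors nor the number of informed modes.
\end{enumerate}

\subsection{Review of existing work}

We know of no earlier method that provably solves \eqref{eq:full} in
nearly linear time with complete boundary data and a heterogeneous
background. The closest work falls into four groups.

\subsubsection{The reduced Hessian}
Low rank approximation of the data misfit term \cite{BGMS} takes about
one Hessian-vector product per informed mode. For Hessians of high rank,
product-convolution \cite{ARMBG}, point spread function \cite{AHPG}, and
hierarchical matrix \cite{Amb} approximations have been developed and
tested numerically. In \cite{Amb} it is argued that the Hessian inherits
hierarchical low rank structure from $A^{-1}$. These methods build their
approximations from Hessian-vector products, each of which involves
every experiment.

\subsubsection{KKT preconditioners}
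The condition number bound in \cite{AVBG} involves two constants, which
are estimated there for source inversion with spectral filtering
regularization. Regularization robust block preconditioners for limited
observations and $L^2$ regularization are given in \cite{MNN,MST}. They
require solves with a fourth order operator. With many experiments, the
Karush--Kuhn--Tucker (KKT) system of \eqref{eq:full} has of order $n_sN$
unknowns, so we work in the reduced space.

\subsubsection{Many experiments}
Random superpositions of sources \cite{HCH,RDA} replace the misfit by a
Monte Carlo estimate. Structured sketches of $J$ are analyzed in
\cite{CLNW}; their size grows with the number of parameters. The method
of \cite{CB} combines the fast multipole method with low rank
approximation for scattering in a homogeneous background. The recent
method of \cite{CWTB} avoids PDE solves beyond those needed for the
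gradient.

\subsubsection{Compression of solution operators}
Our tools come from this area. Far field blocks of $A^{-1}$ have small
numerical rank \cite{BH,FMP}, and Section \ref{sec:elliptic} is a variant
of that result. Orthogonal multilevel bases with vanishing moments go
back to \cite{ABCR,TW}. The closest precursor of Algorithm
\ref{alg:loc} is due to Kanapka and White \cite{KW}, who sparsify a
conductance matrix using an operator dependent basis and combined black
box solves. Operator adapted bases with localized responses are studied
in \cite{Owhadi,GMPZ}. We also use randomized range finding \cite{HMT},
probing by colors \cite{LLY}, and proxy surfaces \cite{MR}.

Sch\"afer and Owhadi \cite{SO} recover the inverse of a symmetric
positive definite elliptic operator from polylogarithmically many solves.
A small count of solves is thus not new in itself. Our contribution is
that localizing sources and receivers together makes the \emph{Jacobian}
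sparse, that a further localization absorbs the regularization, and that
the resulting Hessian can be \emph{inverted} within the work bound
\eqref{eq:work}. The last step uses geometric separators \cite{MTTV,SW}
and generalized nested dissection \cite{LRT}.

\subsection{Commentary on the scope of the results}

The results are asymptotic. We count exact arithmetic operations,
including square roots and draws of Gaussian random numbers. The powers
of $\Lambda$ are large and have not been optimized, the constants depend
on the contrast of the coefficients, and we report no numerical
experiments. Separate noise weights for each source and each receiver can
be absorbed in $S$ and $B$, but arbitrary patterns of missing
source--receiver pairs are not covered.

For a single experiment with receivers filling the volume, which is the
regime of the example in \cite{AVBG}, bound \eqref{eq:work} is the usual
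cost of nested dissection and is not nearly linear. Some such term is to
be expected at our level of generality. Taking $A$, $B$, $D$, and $M$ to
be identity matrices gives $J=-T$, so our assumptions admit every
regularized least squares problem with a local matrix on a grid.

\subsection{Setting and notation}\label{sec:notation}

We work with real matrices, and a star denotes the transpose. Vectors
carry the Euclidean norm, and data arrays such as $y$ and $Jq$ are
regarded as vectors. For operators, $\nor{\cdot}$ is the spectral norm
and $\nor{\cdot}_F$ is the Frobenius norm. We write $\nor{q}_H^2=q^*Hq$
and $[X,Y]=XY-YX$.

Distances are measured in the maximum norm, in units of the mesh size.
Each state or parameter degree of freedom has a location in the
\emph{root cube} $[0,n)^d$, where $n=2^L\ge2$, and we put $N=n^d$. A
\emph{dyadic cube} is a subset $t=2^\ell(z+[0,1)^d)$ of the root, with
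$z\in\mathbb Z^d$ and level $0\le\ell\le L$. Those of level $0$ are
\emph{unit cubes}. The half-open cube concentric with $t$ and $\lambda$
times as wide is denoted $\lambda t$.

\begin{assume}[Locality]\label{as:local}
There is a constant $c_0\ge1$ such that the following hold.
\begin{enumerate}[label=\alph*)]
\item Each unit cube contains at most $c_0$ degrees of freedom.
\item Entries of $A$, $D$, and $M$ vanish between degrees of freedom at
distance greater than $1$. Also, $(A_e)_{ij}=0$ unless $i$ and $j$ are
both within distance $1$ of $e$.
\item Each column of $S$ and of $B^*$ is attached to a unit cube $t$ and
is supported in $3t$. At most $c_0$ columns are attached to one
cube.\footnote{The last condition loses nothing. The sources attached to
one cube span a space of bounded dimension, so Householder reflections
turn all but a bounded number of them into zero. The same holds for
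receivers. Transforming the data accordingly costs $O(\nobs)$ and changes
neither $H$ nor $q_\alpha$.}
\end{enumerate}
\end{assume}

A dyadic cube is \emph{occupied} if it contains a unit cube to which a
sensor is attached. The number of occupied unit cubes is $p\le n_s+n_r$.
We fix $\kappa\in\{1,\dots,d\}$ such that
\begin{equation}\label{eq:dim}
\text{a dyadic cube of side $s'$ contains at most $c_0(s'/s)^\kappa$
occupied cubes of side $s\le s'$.}
\end{equation}
This always holds with $\kappa=d$. It holds with $\kappa=d-1$, and a
constant independent of the mesh, if the sensors lie on a fixed finite
union of Lipschitz graphs.

The matrices $A$ and $D$ are invertible. Let $\varrho\ge n$ be an upper
bound for $1/\alpha$ and for the norms of $A^{\pm1}$, $D^{\pm1}$,
$M^{\pm1}$, $S$, $B$, and all $A_e$. For
$\varepsilon,\delta\in(0,\frac12]$ put
\[
\Lambda:=\log\frac{\varrho}{\varepsilon\delta}.
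\]
The letter $C$ denotes constants that depend only on $d$, $c_0$, and the
constant $c_1$ of Assumption \ref{as:rank} below, and $\Ot(x)$ means at
most $C\Lambda^Cx$. A \emph{solve} with a matrix $X$ takes $f$ and
returns any $u$ with $\nor{u-X^{-1}f}\le2^{-k}\nor f$, for a prescribed
integer $k$. We will only need $k=O(\Lambda)$.

When $n_s=1$, we allow $u_1=A^{-1}S$ to be replaced by any given vector
of norm at most $\varrho^2$. Taking the vector of ones, and letting $A_e$
be the diagonal matrix that holds column $e$ of $T$, gives
$J=-BA^{-1}T$ for an arbitrary local $T$.

\section{Derivation of the preconditioner}\label{sec:derive}

The row of $J$ belonging to receiver $i$ and source $j$ is the functional
$q\mapsto-v_i^*A'(q)u_j$, where $v_i$ is the adjoint state of the
receiver. It is dense because $u_j$ and $v_i$ extend over the whole
domain. However, $J^*J$ does not change if the sources are replaced by
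orthogonal combinations of themselves, and likewise for the receivers.
Seen from far away, the sources in a cube produce only a few independent
fields. All but a few combinations of them therefore produce essentially
no far field, and the few exceptions can be recombined with those of
neighboring cubes on the next scale. When this has been done on both
sides, most products $v_i^*A'(q)u_j$ vanish, and the others depend on
$q$ only locally.

\begin{defn}
A matrix is \emph{$\lambda$-local with multiplicity $m$} if each of its
columns is attached to an occupied dyadic cube $t$ and is supported in
$\lambda t$, and at most $m$ columns are attached to any one cube.
\end{defn}

For the bounded values of $\lambda$ that we use, such a matrix has at
most $mp(L+1)$ columns, and at most $CmL$ nonzero entries in each row.
The following procedure carries out the recombination.

\begin{algo}[Localization]\label{alg:loc}
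The input consists of $X\in\{A,A^*,D^*\}$, a $\lambda$-local matrix $F$
with $\lambda\in\{3,9\}$, and an integer $r$. Two occupied cubes of the
same level have the same \emph{color} if their integer coordinates $z$
agree modulo $\lambda+6$. For $\ell=0,\dots,L$, and for each color of
level $\ell$, do the following.
\begin{enumerate}
\item Let $\cG$ be the set of degrees of freedom that lie outside
$(\lambda+2)t$ for every $t$ of this color. Draw a matrix $\Xi$ with $r$
columns, with independent standard Gaussian entries in the rows $\cG$ and
zeros elsewhere. Compute $Y\approx X^{-*}\Xi$ by $r$ solves.
\item For each $t$ of this color, let $F_t$ consist of the columns of $F$
attached to $t$ and the columns passed up by the children of $t$. Let
$O_t$ be the square orthogonal factor in a QR factorization of $F_t^*Y$.
Pass the first $r$ columns of $F_tO_t$ (all of them, if there are fewer)
to the parent of $t$. Attach the others to $t$ and call them
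\emph{final}. At the root, all columns are final.
\item For $i=1,2,\dots$, add up the $i$th final columns of all cubes of
this color that have one, and perform one solve with $X$ for the sum. For
each of these cubes $t$, the restriction of the solution to
$(\lambda+4)t$ is the \emph{response} of its $i$th final column.
\end{enumerate}
The output consists of the matrix $Z$ of responses and the orthogonal
matrix $O$ for which $FO$ is the matrix of final columns. The matrix $O$
is stored as a product of the blocks $O_t$.
\end{algo}

We will show that $Z\approx X^{-1}FO$. The preconditioner is built in
four steps.

\emph{Step 1: sources and receivers.} Apply Algorithm \ref{alg:loc} to
$(A,S)$ and to $(A^*,B^*)$. This gives $7$-local matrices
\[
U\approx A^{-1}SO_S,\qquad V\approx A^{-*}B^*O_B .
\]
For a single given state $u_1$, put $U=u_1$ and $O_S=1$, and attach this
column to the root.

\emph{Step 2: the sparse Jacobian.} Let column $V_i$ be attached to $t_i$
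and column $U_j$ to $t_j'$. Let $\cI$ be the set of pairs $(i,j)$ with
$9t_i\cap9t_j'\neq\emptyset$. Form the matrix $F$ with entries
\begin{equation}\label{eq:F}
F_{e,(i,j)}:=-V_i^*A_eU_j,\qquad(i,j)\in\cI .
\end{equation}
Attach column $(i,j)$ to the smaller of its two cubes, or to $t_i$ if
they have the same size.

\emph{Step 3: the regularization.} Apply Algorithm \ref{alg:loc} to
$(D^*,F)$. This gives a $13$-local matrix $W\approx D^{-*}FO_F$. Define
\begin{equation}\label{eq:Jt}
Qy:=O_F^*\bigl((O_B^*\,y\,O_S)|_{\cI}\bigr),\qquad \Jt:=Q^*W^*D .
\end{equation}
Since $QQ^*=I$, the matrix $\Jt^*\Jt+\alpha R^*R$ is exactly the
preconditioner $P$ of \eqref{eq:P}.

\emph{Step 4: factorization.} Assemble the sparse positive definite
matrix
\[
G:=\alpha I+W^*MW
\]
and compute its Cholesky factorization, using the ordering of Section
\ref{sec:factor}. The Woodbury identity gives
\begin{equation}\label{eq:apply}
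P^{-1}=\frac1\alpha D^{-1}\left(M-MWG^{-1}W^*M\right)D^{-*},\qquad
\qt:=P^{-1}\Jt^*y=D^{-1}MWG^{-1}Qy .
\end{equation}

\section{Abstract analysis of the preconditioner}

We first state the analytic assumption and recall a fact about sparse
elimination. We then bound the error of the construction in Section
\ref{sec:error} and the cost of the factorization in Section
\ref{sec:factor}. These bounds are combined in Theorem \ref{thm:main}.

\subsection{Prerequisites}

\begin{assume}[Far field ranks]\label{as:rank}
There is a constant $c_1$ with the following property. Let $t$ be a
dyadic cube, let $\lambda\in\{3,9\}$, and let $k\ge1$ be an integer. For
each of $A^{-1}$, $A^{-*}$, and $D^{-1}$, the block with rows in
$\lambda t$ and columns outside $(\lambda+2)t$ is within distance
$2^{-k}\varrho$, in the spectral norm, of a matrix of rank at most
$c_1k^{d+1}$.
\end{assume}

Assumptions \ref{as:local} and \ref{as:rank} are in force throughout this
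section. The next result is classical \cite{RTL,GL}.

\begin{thm}[Fill in sparse elimination]\label{thm:fill}
Let a symmetric positive definite matrix have its off-diagonal nonzeros
on the edges of a graph with numbered vertices. For a vertex $v$, let
$\mathsf c_v$ count $v$ and the later vertices that can be reached from
$v$ by a path whose intermediate vertices all precede $v$. Then the
Cholesky factor has at most $\sum_v\mathsf c_v$ nonzero entries, and it
can be computed in $O(\sum_v\mathsf c_v^2)$ operations.
\end{thm}

\subsection{Bounds on the sparse approximation}\label{sec:error}

\begin{prop}[Localization]\label{prop:loc}
Let $F$ be $\lambda$-local with multiplicity $m$, and let
$\tau,\delta\in(0,\frac12]$. Run Algorithm \ref{alg:loc} with solves of
accuracy $2^{-k}$, where
\[
k=\left\lceil C\log\frac{\varrho m}{\tau\delta}\right\rceil,\qquad
r=\lceil c_1k^{d+1}\rceil ,
\]
and $C$ is sufficiently large. Put $m'=m+2^dr$. Then $Z$ is
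$(\lambda+4)$-local with multiplicity $m'$, and with probability at least
$1-\delta$,
\begin{equation}\label{eq:loc}
\nor{X^{-1}FO-Z}_F\le\tau\nor F .
\end{equation}
The algorithm uses $O(m'L)$ solves and $O(m'^3LN)$ further operations.
Applying $O$ or $O^*$ to a vector costs $O(m'L)$ operations per entry.
\end{prop}

\begin{proof}
If $t'$ is a child of $t$, then $\lambda t'\subset\lambda t$. By
induction, $F_t$ has at most $m'$ columns, all supported in $\lambda t$.
This proves that $Z$ is local as claimed. There are $O(1)$ colors on each
level, and each takes at most $r+m'$ solves. Step 2 costs $O(m'^3s^d)$
for a cube of side $s$, hence $O(m'^3N)$ for a level. The blocks $O_t$ of
one level have order at most $m'$ and act on disjoint sets of
coordinates. The statements about cost follow.

Each final column $f$ is the image under $F$ of a unit vector, so
$\nor f\le\nor F$. Let $f$ be final for the cube $t$, put $u=X^{-1}f$,
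and let $\chi_t$ denote multiplication by the indicator of
$(\lambda+4)t$. We estimate the tail $(I-\chi_t)u$. It vanishes if $t$ is
the root, so suppose that $t$ is not the root.

\emph{The tail is controlled by the values on $\cG$.} Since
$\chi_tf=f$, we have
\[
X(I-\chi_t)u=-[X,\chi_t]u .
\]
An entry of $[X,\chi_t]$ can be nonzero only for two degrees of freedom
at distance at most $1$, exactly one of which lies in $(\lambda+4)t$.
Both then lie in $(\lambda+6)t\setminus(\lambda+2)t$. The cubes
$(\lambda+6)t'$ of one color are disjoint, so both belong to $\cG$. Hence
\begin{equation}\label{eq:tail}
\nor{(I-\chi_t)u}\le2\varrho^2\nor{u|_{\cG}} .
\end{equation}

\emph{The values on $\cG$ are small.} Apply Assumption \ref{as:rank} to
$X^{-*}$ and transpose. We obtain a matrix $\Phi$ with $r'\le r$
orthonormal columns supported on $\cG$, independent of $f$ and $\Xi$, such
that
\[
u|_\cG=\Phi c+z,\qquad\nor z\le2^{-k}\varrho\nor f ,
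\]
for some $c$. If $r'=0$, this already bounds $u|_\cG$. Otherwise let
$\Xi'$ consist of the first $r'$ columns of $\Xi$. Then
$\Gamma=\Phi^*\Xi'$ is a square standard Gaussian matrix. The quantity
$\nor{\Gamma^{-1}}_F^2$ is the sum of the inverse squared distances from
each column of $\Gamma$ to the span of the other columns. Each distance
is distributed as the modulus of a standard Gaussian, so it is smaller
than $x$ with probability at most $x$. Put $\delta_0=\delta/(2N)$. A
union bound and Markov's inequality show that, with probability at least
$1-\delta_0$,
\begin{equation}\label{eq:event}
\nor{\Gamma^{-1}}\le2r^{3/2}/\delta_0,\qquad
\nor\Xi_F^2\le2c_0Nr/\delta_0 .
\end{equation}
This event does not involve $f$. There are fewer than $2N$ dyadic cubes,
so it holds for all of them with probability at least $1-\delta$.

The triangular factor of $F_t^*Y$ has only $r$ columns, so its rows after
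the $r$th vanish. Thus $f^*Y=0$. By the accuracy of the solves,
$\nor{\Xi^*u}\le2^{-k}\nor\Xi_F\nor f$. Since
$\Gamma^*c=\Xi'^*(u|_\cG-z)$, we get
\[
\nor c\le\nor{\Gamma^{-1}}\nor\Xi_F\,2^{-k}(1+\varrho)\nor f .
\]
Together with \eqref{eq:tail}, \eqref{eq:event}, and $N\le\varrho^d$,
this gives
\begin{equation}\label{eq:tail2}
\nor{(I-\chi_t)u}\le r^22^{-k}(\varrho/\delta)^C\nor F .
\end{equation}

\emph{Combined solves.} Let $f_a$, attached to the cubes $t_a$, be the
columns that are added up for one solve in Step 3. There are at most $N$
of them. For $b\ne a$ we have $\chi_{t_a}=\chi_{t_a}(I-\chi_{t_b})$.
Therefore the response of $f_a$ differs from $X^{-1}f_a$ by at most
\[
\sum_b\nor{(I-\chi_{t_b})X^{-1}f_b}+2^{-k}\Bigl\|\sum_bf_b\Bigr\| .
\]
There are at most $2mN$ final columns. By \eqref{eq:tail2}, the left side
of \eqref{eq:loc} is at most $m^{1/2}r^22^{-k}(\varrho/\delta)^C\nor F$.
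Since $r^22^{-k}\le C2^{-k/2}$, the stated choice of $k$ suffices.
\end{proof}

\begin{prop}[Sparse Jacobian]\label{prop:jac}
Run Steps 1--3 of Section \ref{sec:derive} with
$\tau=\varepsilon\varrho^{-C}$, for a sufficiently large $C$, and with
failure probability $\delta/3$ in each call of Algorithm \ref{alg:loc}.
This takes $O(\Lambda^{d+2})$ solves with $A$ and $A^*$,
$O(\Lambda^{2d+4})$ solves with $D$ and $D^*$, and $\Ot(N)$ further
operations. The matrix $W$ is $13$-local with multiplicity
$O(\Lambda^{2d+3})$, and $Q$ and $Q^*$ can be applied in $\Ot(\nobs)$
operations. With probability at least $1-\delta$,
\begin{equation}\label{eq:jac}
\nor{(J-\Jt)q}\le\varepsilon\sqrt\alpha\,\nor{Rq}\qquad\text{for all }q .
\end{equation}
\end{prop}

\begin{proof}
Note that $L=O(\Lambda)$. By Proposition \ref{prop:loc}, $U$ and $V$ have
multiplicity $m_1=O(\Lambda^{d+1})$ and require $O(\Lambda^{d+2})$
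solves. The number $V_i^*A_eU_j$ vanishes unless $e$ is within distance
$1$ of both $7t_i$ and $7t_j'$, and then $e$ lies in $9t_i\cap9t_j'$.
Thus $F$ is $9$-local, and the entries of $V^*A'(q)U$ outside $\cI$ are
zero.

Given a cube $t$, on each level at or above that of $t$ there are $O(1)$
cubes $t'$ with $9t'\cap9t\ne\emptyset$. So $F$ has multiplicity
$O(m_1^2L)=O(\Lambda^{2d+3})$. For each $e$, only $O(m_1L)$ columns of
$U$ and of $V$ enter \eqref{eq:F}, and $A_e$ has $O(1)$ entries. Hence
$F$ is assembled in $\Ot(N)$ operations. Another application of
Proposition \ref{prop:loc} gives the cost of Step 3 and the multiplicity
of $W$. To apply $Q$, we transform the columns of $y$, then its rows, and
then a vector of length $|\cI|\le\nobs$. Each transformation costs
$\Ot(1)$ per entry. The same holds for $Q^*$.

Suppose that \eqref{eq:loc} holds in all three calls. By
\eqref{eq:reduced},
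\[
O_B^*(Jq)O_S=-(A^{-*}B^*O_B)^*\,A'(q)\,(A^{-1}SO_S).
\]
The two outer factors have norm at most $\varrho^2$. They differ from
$V^*$ and $U$ by at most $\tau\varrho$ in the Frobenius norm. Moreover
$\nor{A'(q)}\le(c_0N)^{1/2}\varrho\nor q$. It follows that
\[
\nor{O_B^*(Jq)O_S+V^*A'(q)U}_F\le\tau\varrho^{C}\nor q .
\]
The vector $F^*q$ lists the entries of $-V^*A'(q)U$ on $\cI$, and the
remaining entries vanish. So the last inequality says that
$\nor{J-Q^*O_F^*F^*}\le\tau\varrho^C$. In particular
$\nor F\le\varrho^C$, and therefore
$\nor{FO_F-D^*W}\le\varrho\tau\nor F\le\tau\varrho^C$. We conclude that
$\nor{J-\Jt}\le\tau\varrho^C$, with $C$ independent of $\tau$. Finally,
\begin{equation}\label{eq:Rlower}
\alpha\nor{Rq}^2=\alpha\,(Dq)^*M^{-1}Dq\ge\varrho^{-4}\nor q^2 ,
\end{equation}
so the choice of $\tau$ gives \eqref{eq:jac}.
\end{proof}

\subsection{Bound on the cost of the factorization}\label{sec:factor}

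Let $m=\Ot(1)$ be the multiplicity of $W$. For a column $a$ attached to
the cube $t_a$, let $\Delta_a$ be the closure of $15t_a$. Call two
columns \emph{adjacent} if their sets $\Delta_a$ intersect. Since $M$ is
local, $G_{ab}=0$ unless $a$ and $b$ are adjacent. Put
\[
\gamma:=1-1/\kappa,\qquad\beta:=6^{-d}/2 .
\]
The following lemma adapts the concentric cube argument for geometric
separators (compare \cite{SW,MTTV}) to the dimension condition
\eqref{eq:dim}.

\begin{lem}[Separators]\label{lem:sep}
There is a number $b_0\le CmL$ with the following property. Any set $\cS$
of $\nu\ge1$ columns can be partitioned, in $\Ot(\nu)$ operations, into
sets $\cS_1$, $\cS_2$, and $\Sigma$ such that no member of $\cS_1$ is
adjacent to a member of $\cS_2$, and
\[
|\cS_1|,|\cS_2|\le(1-\beta)\nu,\qquad|\Sigma|\le b_0\nu^\gamma .
\]
\end{lem}

\begin{proof}
If $\nu\le m(L+1)/\beta$, take $\Sigma=\cS$. Otherwise choose for each
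column $a\in\cS$ an anchor point in $t_a$. A unit cube lies in $L+1$
dyadic cubes, so it contains at most $m(L+1)<\beta\nu$ anchors. Let $t$
be a dyadic cube of least side $s_0$ that contains at least $\beta\nu$
anchors. Then $s_0\ge2$. The cube $3t$ is a union of $6^d$ cubes of side
$s_0/2$, each dyadic or outside the root. By minimality it contains fewer
than $6^d\beta\nu=\nu/2$ anchors.

For $x\in[1,3]$, let $\Sigma$ consist of the columns for which $\Delta_a$
meets the boundary of $xt$. Let $\cS_1$ and $\cS_2$ consist of the other
columns, according to whether $\Delta_a$ lies inside or outside $xt$.
These two sets are not adjacent. Counting anchors gives $|\cS_1|<\nu/2$
and $|\cS_2|\le(1-\beta)\nu$.

Choose $x$ uniformly at random, and consider the columns whose cubes have
side $s$. If $s\ge s_0$, at most $Cm$ of their sets $\Delta_a$ meet the
closure of $3t$. If $s<s_0$, then by \eqref{eq:dim} the number that do so
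is at most
\[
\min\{\nu,\,Cm(s_0/s)^\kappa\}\le\nu^\gamma(Cm)^{1/\kappa}s_0/s .
\]
Each of them belongs to $\Sigma$ with probability at most $15s/s_0$,
because the half-width of $xt$ is uniform on an interval of length $s_0$.
Summing over the levels, the expected size of $\Sigma$ is at most
$CmL\nu^\gamma$. Each column belongs to $\Sigma$ for an interval of
values of $x$, so a minimizing $x$ is found by sorting the endpoints.
\end{proof}

The next proof is the generalized nested dissection of \cite{LRT}. We
give it in full because the dependence on $b_0$ matters here.

\begin{prop}[Factorization]\label{prop:factor}
The matrix $G$ can be assembled and factorized in
$\Ot(N+p^{(\kappa+1)/2})$ operations. Its Cholesky factor has
$\Ot(p^{\max(1,2\gamma)})$ nonzero entries.
\end{prop}

\begin{proof}
The matrix $W$ has $\Ot(1)$ nonzero entries in each row, and $M$ has
$O(N)$ nonzero entries. So assembly costs $\Ot(N)$. Let
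$\nu_*\le mp(L+1)$ be the order of $G$, and put
\[
K=1+\lceil(2/\beta)\ln\nu_*\rceil,\qquad
\nu_0=\bigl(b_0\max(2/\beta,K)\bigr)^\kappa,\qquad
b_1=\max(b_0,\nu_0).
\]
All three numbers are $\Ot(1)$.

We number the columns recursively. A node of the recursion is a pair
$(\cS,\cB)$, where $\cS$ is a nonempty set of columns and $\cB\subset\cS$
consists of its members that are already numbered. At the start $\cS$
contains all columns and $\cB$ is empty. If $|\cS|\le\nu_0$, the node is
a leaf and we put $\Sigma=\cS$. Otherwise we apply Lemma \ref{lem:sep}.
In both cases, $\Sigma\setminus\cB$ receives the highest unused numbers.
The children of a node that is not a leaf are
$(\cS_i\cup\Sigma,\,(\cB\cap\cS_i)\cup\Sigma)$ for $i=1,2$. By induction,
\begin{equation}\label{eq:inv}
\text{every neighbor of a column in $\cS\setminus\cB$ belongs to $\cS$.}
\end{equation}

At every node $|\Sigma|\le b_1|\cS|^\gamma$. At a node that is not a
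leaf, the choice of $\nu_0$ also gives
$|\Sigma|\le|\cS|\min(\beta/2,1/K)$. Each child therefore has size at
most $(1-\beta/2)|\cS|$, so the tree has at most $K$ depths. The sizes of
the two children add up to at most $(1+1/K)|\cS|$, so the sizes of all
nodes at one depth add up to at most $3\nu_*$.

Let $v\in\Sigma\setminus\cB$. The members of $\cB$ come after $v$. By
\eqref{eq:inv}, a path from $v$ whose intermediate vertices precede $v$
stays in $\cS$. If it ends at a later vertex, that vertex lies in
$\Sigma\cup\cB$. In the notation of Theorem \ref{thm:fill}, this means
that $\mathsf c_v\le|\Sigma|+|\cB|$. Since $\cB$ is contained in the
union of the separators of the ancestors of the node,
\begin{equation}\label{eq:maxc}
\max_v\mathsf c_v\le Kb_1\nu_*^\gamma .
\end{equation}

Next, $\sum_v\mathsf c_v$ is at most the sum over all nodes of
$|\Sigma|^2+|\Sigma||\cB|$. Charge each pair consisting of a node and a
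member $w$ of its set $\cB$ to the nearest proper ancestor $(\cS',\cB')$
whose separator $\Sigma'$ contains $w$. A column that is not in the
separator of a node passes to only one child. For fixed ancestor and
fixed $w\in\Sigma'$, the charged nodes therefore lie on at most two
descending paths. There are at most $2K$ of them, and each has
$|\Sigma|\le b_1|\cS'|^\gamma$. Hence
\begin{equation}\label{eq:sumc}
\sum_v\mathsf c_v\le(1+2K)\,b_1^2\sum_{\text{nodes}}|\cS|^{2\gamma}
\le(1+2K)K\,b_1^2\,(3\nu_*)^{\max(1,2\gamma)} .
\end{equation}
The product of \eqref{eq:maxc} and \eqref{eq:sumc} bounds
$\sum_v\mathsf c_v^2$. For $\kappa=1,2,3$, the exponent
$\gamma+\max(1,2\gamma)$ equals $1,\frac32,2$, which is $(\kappa+1)/2$.
Finding all the separators costs $\Ot(\nu_*)$. The result now follows
from Theorem \ref{thm:fill} and $\nu_*=\Ot(p)$.
\end{proof}

\subsection{Conditioning, accuracy, and total cost}

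\begin{thm}[Main theorem]\label{thm:main}
Let Assumptions \ref{as:local} and \ref{as:rank} hold, and let the
sensors satisfy \eqref{eq:dim}. The construction of Section
\ref{sec:derive} uses $O(\Lambda^{d+2})$ solves with $A$ and $A^*$,
$O(\Lambda^{2d+4})$ solves with $D$ and $D^*$, and
\[
\Ot\bigl(N+p^{(\kappa+1)/2}\bigr)
\]
further operations. With probability at least $1-\delta$, all of the
following hold:
\begin{enumerate}[label=\alph*)]
\item $(1-\varepsilon)^2H\preceq P\preceq(1+\varepsilon)^2H$;
\item $\nor{q_\alpha-\qt}_H\le\varepsilon\nor y$ for all data $y$;
\item $\left|\log\det(G/\alpha)
 -\log\bigl(\det H/\det(\alpha R^*R)\bigr)\right|\le4c_0N\varepsilon$.
\end{enumerate}
Applying $P^{-1}$ takes one solve each with $D$ and $D^*$ and
$\Ot(N+p^{\max(1,2\gamma)})$ operations. Computing $\qt$ takes at most
$\Ot(\nobs)$ operations more than this.
\end{thm}

\begin{proof}
The costs follow from Propositions \ref{prop:jac} and \ref{prop:factor}
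and formulas \eqref{eq:apply}. Assume \eqref{eq:jac} and put $E=J-\Jt$.

The numbers $(q^*Hq)^{1/2}$ and $(q^*Pq)^{1/2}$ are the norms of the
vectors $(Jq,\sqrt\alpha Rq)$ and $(\Jt q,\sqrt\alpha Rq)$. They differ
by at most $\nor{Eq}\le\varepsilon\nor q_H$, which proves a).

For b), put $v=q_\alpha-\qt$. Subtracting the normal equations
$Hq_\alpha=J^*y$ and $P\qt=\Jt^*y$ gives
\[
Hv=E^*(y-\Jt\qt)-J^*E\qt .
\]
By \eqref{eq:jac} and the Cauchy--Schwarz inequality,
\[
\nor v_H^2\le\varepsilon\sqrt\alpha
\left(\nor{Rv}\,\|y-\Jt\qt\|+\nor{Jv}\nor{R\qt}\right)
\le\varepsilon\nor v_H
\left(\|y-\Jt\qt\|^2+\alpha\nor{R\qt}^2\right)^{1/2}.
\]
The vector $\qt$ minimizes $\|y-\Jt q\|^2+\alpha\nor{Rq}^2$, so the last
factor is at most $\nor y$.

For c), we have $\det P/\det(\alpha R^*R)=\det(I+\alpha^{-1}MWW^*)
=\det(G/\alpha)$. By a), each of the at most $c_0N$ eigenvalues of
$H^{-1}P$ has a logarithm of modulus at most $4\varepsilon$.
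\end{proof}

Parts a) and b) refer to \eqref{eq:apply} with the exact inverse of $D$.
Since $\nor W\le\varrho^C$ and $\nor{G^{-1}}\le\varrho$, inexact solves
change the results by at most $2^{-k}\varrho^C$ times the norm of the
input. Factors of this kind, and the factor $N$ in c), are harmless,
because dividing $\varepsilon$ by a fixed power of $\varrho$ multiplies
$\Lambda$ by at most a constant. The quantity approximated in c) is twice
the expected information gain of the associated linear Gaussian model.

\begin{cor}[Nearly linear cost]\label{cor:linear}
Suppose in addition that each solve costs $\Ot(N)$ operations.
\begin{enumerate}[label=\alph*)]
\item If \eqref{eq:dim} holds with $\kappa=d-1$, then $P$ is built and
factorized in $\Ot(N)$ operations, and $\qt$ is computed in
$\Ot(N+\nobs)$ operations.
\item If $c_0^{-1}\le n_s/n_r\le c_0$, then for any placement of the
sensors both tasks take $\Ot(N+\nobs)$ operations.
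\end{enumerate}
\end{cor}

\begin{proof}
In case a), $p\le c_0n^{d-1}$. So
$p^{(\kappa+1)/2}\le Cn^{d(d-1)/2}\le CN$, because $d\le3$. In case b),
take $\kappa=d$. Then $p^{(\kappa+1)/2}\le(n_s+n_r)^2\le C\nobs$.
\end{proof}

\section{Elliptic systems and the far field rank assumption}
\label{sec:elliptic}

For scalar elliptic equations, estimates like Assumption \ref{as:rank}
are known \cite{BH,FMP}. The proof below uses their device of nested
cutoffs. It is phrased in terms of commutators, so that it applies to
systems and saddle point problems as well.

Let $\Omega\subset\mathbb R^d$ be a bounded, connected Lipschitz
polyhedron with a shape regular, quasi-uniform simplicial mesh of size
$h\le1$. After a translation, we locate each degree of freedom at its
node divided by $h$, and take $n\asymp1/h$. Functions $u=(u',u'')$ in the
finite element space $\cV$ have a fixed number of components. Those in
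$u'$ are continuous Lagrange elements, and those in $u''$ are continuous
or discontinuous Lagrange elements, all of fixed degree. Either group may
be absent. Essential boundary conditions are imposed by deleting nodes.
For an element $\omega$, put
\[
\nor u_\omega^2:=\nor{u'}_{H^1(\omega)}^2
+\nor{u'}_{L^2(\partial\omega\cap\partial\Omega)}^2
+\nor{u''}_{L^2(\omega)}^2,\qquad
\nor u_\cV^2:=\sum_\omega\nor u_\omega^2 .
\]
We identify functions with their vectors of nodal values.

\begin{defn}\label{def:ell}
An invertible matrix $X$ on $\cV$ is \emph{elliptic with constant $c_2$}
if
\begin{enumerate}[label=\alph*)]
\item $v^*Xu=\sum_\omega a_\omega(u,v)$, for bilinear forms with
$|a_\omega(u,v)|\le c_2\nor u_\omega\nor v_\omega$; and
\item there is a matrix $X_0$ of rank at most $c_2$ such that, for all
$u$,
\[
\nor u_\cV\le c_2\sup_{v\ne0}\frac{v^*(X+X_0)u}{\nor v_\cV}.
\]
\end{enumerate}
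\end{defn}

If $X$ is elliptic, then so is $X^*$. The definition covers mass
matrices. It covers diffusion and linear elasticity with bounded,
uniformly positive, measurable coefficients, and the Stokes system with
such a viscosity and a uniformly inf-sup stable pair of Lagrange
elements. It also covers bounded forms that satisfy a G\aa rding
inequality, such as the Helmholtz form at a fixed frequency. For these,
by Rellich's theorem, one can take for $X_0$ the form of a multiple of
the $L^2$ projection onto a fixed finite dimensional space.

\begin{thm}\label{thm:rank}
Let $X$ be elliptic, let $t$ be a dyadic cube, let $\lambda\in\{3,9\}$,
and let $k\ge1$. The block of $X^{-1}$ with rows in $\lambda t$ and
columns outside $(\lambda+2)t$ is within distance
$C2^{-k}h^{-1}\nor{X^{-1}}$ of a matrix of rank at most $Ck^{d+1}$. Here
$C$ depends only on $\Omega$, $c_2$, the mesh regularity, and the type of
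the elements.
\end{thm}

\begin{proof}
Let $s$ be the side of $t$ and put $w=s/(2k)$. If $w$ is smaller than a
constant $w_0\ge1$, to be fixed below, then the block has $O(k^d)$ rows
and there is nothing to prove. Assume that $w\ge w_0$.

\emph{A product formula.} For $j=1,\dots,k$, let $\theta_j$ equal $1$
where $\operatorname{dist}(\cdot,\lambda t)\le s-2jw$, equal $0$ where
$\operatorname{dist}(\cdot,\lambda t)\ge s-(2j-1)w$, and depend linearly
on the distance in between. Let $\Theta_j$ multiply nodal values by
$\theta_j$, and put $\Theta_0=I$. For $j\ge2$, we have $\theta_{j-1}=1$
within distance $1$ of the support of $\theta_j$. By Definition
\ref{def:ell}a, $X$ couples only nodes of a common element. Hence
\[
\Theta_j=\Theta_j\Theta_{j-1},\qquad
[X,\Theta_j]=[X,\Theta_j]\Theta_{j-1}.
\]
Let $u=X^{-1}f$, with $f$ supported outside $(\lambda+2)t$. Then
$\Theta_jXu=0$, so that
$(X+X_0)\Theta_ju=([X,\Theta_j]+X_0\Theta_j)\Theta_{j-1}u$. Therefore
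\begin{equation}\label{eq:prod}
\Theta_ku=Y_k\cdots Y_1u,\qquad
Y_j:=(X+X_0)^{-1}\bigl([X,\Theta_j]+X_0\Theta_j\bigr).
\end{equation}

\emph{Each factor is a contraction up to low rank.} Drop the index $j$,
and let $\theta_\omega$ be the value of $\theta$ at some point of the
element $\omega$. Then
\[
v^*[X,\Theta]u=\sum_\omega\Bigl(a_\omega\bigl((\Theta-\theta_\omega)u,v\bigr)
-a_\omega\bigl(u,(\Theta-\theta_\omega)v\bigr)\Bigr).
\]
Only elements on which $\theta$ does not vanish contribute, and these lie
in the physical cube $h(\lambda+2)t$. The function $\theta$ varies by at
most $1/w$ on an element. Equivalence of nodal and $L^2$ norms on
$\omega$, followed by the inverse inequalities, gives
\begin{equation}\label{eq:elem}
\nor{(\Theta-\theta_\omega)u}_\omega\le
\frac Cw\left(h^{-1}\nor{u'}_{L^2(\omega)}+\nor{u''}_{L^2(\omega)}\right).
\end{equation}
Fix a bounded linear extension operator
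$H^1(\Omega)\to H^1(\mathbb R^d)$, and divide $h(\lambda+2)t$ into
$\mu^d$ equal subcubes. Let $\cV_0\subset\cV$ consist of the $u$ for
which the extension of $u'$ has mean zero on every subcube. This subspace
has codimension $O(\mu^d)$. For $u\in\cV_0$, Poincar\'e's inequality
bounds the $L^2$ norm of $u'$ on $\Omega\cap h(\lambda+2)t$ by
$C(hs/\mu)\nor u_\cV$. Inserting this in \eqref{eq:elem}, we find
\[
|v^*[X,\Theta]u|\le C\left(\frac k\mu+\frac1w\right)\nor u_\cV\nor v_\cV
\qquad\text{for }u,v\in\cV_0 .
\]
Choose $\mu=O(k)$ and $w_0$ so that the factor in front is at most
$1/(2c_2)$. Let $\Pi$ be the $\cV$-orthogonal projector onto $\cV_0$. By
Definition \ref{def:ell}b, the matrix
$Y_j':=(X+X_0)^{-1}\Pi^*[X,\Theta_j]\Pi$ has norm at most $\frac12$ as an
operator on $\cV$. The difference $Y_j-Y_j'$ has rank at most
$2\operatorname{codim}\cV_0+c_2=O(k^d)$.

\emph{Conclusion.} By telescoping, $Y_k\cdots Y_1-Y_k'\cdots Y_1'$ has
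rank $O(k^{d+1})$. We have
$C^{-1}h^{d/2}\nor u\le\nor u_\cV\le Ch^{d/2-1}\nor u$, so the spectral
norm of $Y_k'\cdots Y_1'$ is at most $C2^{-k}h^{-1}$. Since $\theta_k=1$
on $\lambda t$, the theorem follows from \eqref{eq:prod}.
\end{proof}

\begin{cor}\label{cor:ell}
Let $A$ and $D$ be elliptic and let Assumption \ref{as:local} hold.
Suppose that the norms of $A^{\pm1}$, $D^{\pm1}$, $M^{\pm1}$, $S$, $B$,
and the $A_e$ are bounded by a fixed power of $n$. Then Theorem
\ref{thm:main} holds with
$\Lambda=O\bigl(\log(N/(\alpha\varepsilon\delta))\bigr)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:rank} to $A$, $A^*$, and $D$. Assumption
\ref{as:rank} follows, with $\varrho=n^C/\alpha$.
\end{proof}

\section{Analysis of the conductivity inversion problem}\label{sec:eit}

We now account for every operation in a concrete problem. Let the mesh
arise from a fixed mesh of $\Omega$ by uniform refinement, and let the
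state and the parameter be continuous and piecewise linear, with nodal
basis $\varphi_e$. The conductivity $\sigma$ is measurable, with
$c^{-1}\le\sigma\le c$, and is given by its mean on each element. The
contact admittance $\zeta\in L^\infty(\partial\Omega)$ is fixed,
nonnegative, and not almost everywhere zero. Define
\[
v^*Au=\int_\Omega\sigma\nabla u\cdot\nabla v+\int_{\partial\Omega}\zeta uv,
\qquad
v^*A_eu=\int_\Omega\varphi_e\nabla u\cdot\nabla v .
\]
The sources are unit currents at $n_s$ distinct nodes, and the receivers
record the potential at $n_r$ distinct nodes. Let $M_0$ and $M_1$ be the
Gram matrices of the $L^2$ and $H^1$ inner products. We allow $(D,M)$ to
be $(M_0,M_0)$, $(M_1,M_1)$, or $(M_1,M_0)$. These choices give $L^2$,
Laplacian, and bi-Laplacian regularization, respectively. In this section
$\Ot$ hides a power of $\log(N/(\alpha\varepsilon\delta))$ and a constant
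that depends only on $\Omega$, $c$, $\zeta$, and the mesh family.

\begin{thm}\label{thm:eit}
Suppose that either
\begin{enumerate}[label=(\roman*)]
\item all sources and receivers lie on $\partial\Omega$, or
\item their positions are arbitrary and $c^{-1}\le n_s/n_r\le c$.
\end{enumerate}
Then for every $\alpha\in(0,1]$, a vector $q$ with
$\nor{q-q_\alpha}_H\le\varepsilon\nor y$ can be computed, with
probability at least $1-\delta$, in $\Ot(N+\nobs)$ operations in total.
In case (i), the preconditioner $P$ of Theorem \ref{thm:main} is built,
factorized, and applied in $\Ot(N)$ operations.
\end{thm}

\begin{proof}
Assumption \ref{as:local} is immediate. By the trace and Friedrichs
inequalities, $A$ is spectrally equivalent to $M_1$, uniformly in $h$ and
$\sigma$. So $A$ and $M_1$ are elliptic with $u=u'$ and $X_0=0$. The
matrix $M_0$ is elliptic with $u=u''$. All the norms listed in Corollary
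\ref{cor:ell} are $O(h^{-d})$, so Theorem \ref{thm:main} applies. In case
(i), \eqref{eq:dim} holds with $\kappa=d-1$.

The matrix $M_0$ has bounded condition number. For $M_1$, and hence for
$A$, the multilevel preconditioner of \cite{BPX} is applied in $O(N)$
operations and gives condition number $O(L^2)$, with no regularity
assumption. The conjugate gradient method therefore performs each solve
in $\Ot(N)$ operations. Apply Corollary \ref{cor:linear}, with accuracy
$\varepsilon/2$ to allow for the final inexact solve.
\end{proof}

The construction also supplies the predicted data, so it covers a whole
iteration for the nonlinear problem. Write the conductivity as
$\sigma_0+q$, and let $\mathcal F(q)=BA^{-1}S$, with $A$ assembled from
that conductivity. Consider the Gauss--Newton method for minimizing
$\nor{\mathcal F(q)-y_{\rm obs}}^2+\alpha\nor{Rq}^2$. It maps an iterate
$q_0$ to the solution $q_+$ of \eqref{eq:reduced}, linearized at $q_0$,
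with data
\begin{equation}\label{eq:gn}
y=y_{\rm obs}-\mathcal F(q_0)+Jq_0 .
\end{equation}

\begin{cor}
Let the hypotheses of Theorem \ref{thm:eit} hold with
$\sigma=\sigma_0+q_0$. With probability at least $1-\delta$, the next
Gauss--Newton iterate $q_+$ can be computed with error at most
$\varepsilon(1+\nor{y_{\rm obs}}+\nor{q_0})$ in $\Ot(N+\nobs)$
operations.
\end{cor}

\begin{proof}
Run the construction with accuracy $\varepsilon'=\varepsilon\varrho^{-C'}$.
In \eqref{eq:gn}, replace $\mathcal F(q_0)$ by $BUO_S^*$ and $Jq_0$ by
$\Jt q_0$. The product $BU$ costs $\Ot(N)$ by locality, and the
orthogonal transformations cost $\Ot(\nobs)$. By \eqref{eq:loc} and
\eqref{eq:jac}, the data change by at most
$\varepsilon'\varrho^C(1+\nor{q_0})$. The map $y\mapsto H^{-1}J^*y$ has
norm at most $\varrho^C$. By Theorem \ref{thm:eit} and
\eqref{eq:Rlower}, the total error is at most
$\varepsilon'\varrho^C(1+\nor{y_{\rm obs}}+\nor{q_0})$, with $C$
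independent of $C'$. Take $C'=C$.
\end{proof}

\section{Conclusion}

For elliptic inverse problems, highly informative data give the Hessian a
large rank, but in suitable orthogonal bases they leave the Jacobian
sparse. We showed how to find these bases with polylogarithmically many
PDE solves, and how to factorize the resulting Hessian. The total work is
nearly linear in the size of the input for boundary measurements, and for
arbitrarily placed sources and receivers of comparable number. These
bounds hold for rough coefficients and non-invertible $T$, and they
depend only polylogarithmically on the regularization parameter. We have
not treated time dependent or high frequency problems, or missing
source--receiver pairs. Whether the logarithmic factors can be made small
enough for practical use remains to be seen.

\end{document}
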